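\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Short-time determination of orders and parameters\\
in multi-term time-fractional equations\\
without nondegeneracy conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

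\begin{document}
\maketitle

\begin{abstract}
Liu and Yamamoto showed that the short-time behavior of a solution at one point $\bm x_0$ determines the orders of a multi-term time-fractional diffusion equation, and its parameters up to a common factor. They need a smooth initial value $a$ with $La(\bm x_0)\ne0$, where $L$ is the elliptic part. We assume only that the observation is not constant. The domain, the non-symmetric operator and the initial value are unknown, and the orders lie in $(0,2)$. Suppose that two observations differ by $O(\exp(-Mt^{-\beta/(2-\beta)}))$ for every $M$, where $\beta$ is the largest order. Then uniqueness holds, unless only finitely many eigenvalues are visible and the two symbols $Q,R$ satisfy a polynomial identity $\Phi(Q)=\Psi(R)$. The rate is optimal for every pair of non-proportional symbols, and every such identity gives rise to equal observations. When some $L^Ka(\bm x_0)$ is nonzero, we also find the optimal power rate, and show that it is needed only along a sequence of times. The proof uses the Phragm\'en--Lindel\"of principle and the monodromy of the symbols at infinity.
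\end{abstract}

\noindent\textbf{MSC:} 35R30, 35R11, 30D05.

\section{Introduction}

Throughout, $\Omega$ is a smooth bounded domain in $\R^d$, and
\[
Lh:=-\operatorname{div}(\bm a\nabla h)+\bm b\cdot\nabla h+c\,h,\qquad h\in\cD(L):=H^2(\Omega)\cap H^1_0(\Omega).
\]
The coefficients are real, the matrix $\bm a\in C^1(\overline\Omega)$ is symmetric and uniformly positive definite, and $\bm b,c$ are bounded. Nothing is assumed about the location of the spectrum. Given orders $2>\alpha_1>\dots>\alpha_m>0$ and parameters $q_1,\dots,q_m>0$, we study
\begin{equation}\label{eq-u}
\begin{cases}
\Bigl(\sum_{j=1}^m q_j\partial_t^{\alpha_j}+L\Bigr)u=\rho(t)f(\bm x)&\text{in }\Omega\times(0,\infty),\\
u=a,\ \text{ and also }\partial_tu=0\text{ if }\alpha_1>1,&\text{in }\Omega\times\{0\},\\
u=0&\text{on }\partial\Omega\times(0,\infty).
\end{cases}
\end{equation}
The derivatives are those of Caputo, the data are real, and $\rho\in L^1(0,T)$ is extended by zero. The orders and parameters are encoded in the \emph{symbol}
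\[
Q(p):=\sum_{j=1}^m q_jp^{\alpha_j}.
\]

The orders describe the memory of the medium and have to be inferred from the solution. For $m=1$, early results are due to Cheng et al.\ \cite{CNYY} and Hatano et al.\ \cite{HNWY}. Li and Yamamoto \cite{LiY15} recovered the whole symbol from $u(\bm x_0,\cdot)$ for a known symmetric operator and a known initial value of one sign; see also the survey \cite{LLY}. For unknown media, Jin and Kian \cite{JK} recovered several orders by means of a designed boundary excitation, and Yamamoto \cite{Y} recovered a single order for a non-symmetric operator and initial values of one sign.

Our starting point is the theorem of Liu and Yamamoto \cite[Theorem 3.1]{LY}. They compare two solutions $u,v$ with the same invertible $L$, no source, leading orders $\alpha_1,\beta_1<1$, and initial values $a,b\in\cD(L^\gamma)$, $\gamma>2+d/4$. Under the condition
\begin{equation}\label{eq-nondeg}
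La(\bm x_0)\ne0,\qquad Lb(\bm x_0)\ne0,
\end{equation}
they prove that the two symbols are proportional if $u(\bm x_0,t)-v(\bm x_0,t)=O(t^\nu)$ for some $\nu>2\min\{\alpha_1,\beta_1\}$. Recently Ashurov and Shamuratov \cite{AS} allowed two different positive self-adjoint operators, and also orders in $(1,2)$. They use exact data $(u(t),\phi)$, a common initial value, a common number of terms, and the analogue of \eqref{eq-nondeg}.

For a single order and a fixed positive self-adjoint operator, conditions of this kind can sometimes be avoided by using large times. Ashurov and Yamamoto \cite{AY} do so for irrational orders, and Tokmagambetov \cite{T} does so for known initial data. For several orders, all results known to us need a sign condition, a nonvanishing condition or a designed input. Condition \eqref{eq-nondeg} excludes, for instance, every experiment in which the sensor lies outside the support of the initial value. This leads to the following question.

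\begin{prob}\label{prob}
Suppose only that $u(\bm x_0,\cdot)$ is not constant, and let $\Omega$, $L$, $a$ be unknown. Does the behavior of $u(\bm x_0,t)$ as $t\downarrow0$ determine $Q$ up to a constant factor? How accurately must this behavior be known?
\end{prob}

We answer both questions. Theorem \ref{thm-main} gives uniqueness outside an explicit algebraic exception. The exception cannot occur if infinitely many eigenvalues are visible at $\bm x_0$, if $a$ vanishes near $\bm x_0$, or if $\Omega$, $L$, $a$, $\bm x_0$ are known. Theorem \ref{thm-sharp} shows that neither the required accuracy nor the set of exceptional pairs of symbols can be reduced. Theorem \ref{thm-power} deals with power rates. It contains \cite[Theorem 3.1]{LY}, lowers the exponent to its optimal value, and confirms the expectation in \cite[Section 5]{LY} that one sequence of times is enough.

The proofs in \cite{LY,AS} compare coefficients of asymptotic expansions. Under the hypothesis of Problem \ref{prob} all these coefficients may vanish. We derive instead an exact equation $F\circ Q=G\circ R$ with meromorphic $F,G$, and follow it around $p=\infty$. The idea of studying such an equation through the conformal germs generated by the local deck transformations of the inner functions is taken from Lysenko \cite{Ly}, who treats polynomials and certain generalizations of them. Here the exponents are arbitrary real numbers, and the rigidity comes from resolvent bounds and from the reality of the parameters. No result of \cite{Ly} is used. The Phragm\'en--Lindel\"of principle was applied earlier to unique continuation for fractional diffusion in \cite{LiY19}.

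Section \ref{sec-pre} expresses the observation through the resolvent of $L$. The results are stated in Section \ref{sec-main} and proved in Section \ref{sec-proof}. Section \ref{sec-rem} discusses their scope.

\section{Preliminaries}\label{sec-pre}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of the complex space $L^2(\Omega)$, and $\wh w(p)=\int_0^\infty\e^{-pt}w(t)\rd t$. Powers, logarithms and arguments are principal branches. The value of $C>0$ may vary.

The operator $L$ has compact resolvent, and $-L$ generates an analytic semigroup. For $t>0$ the function $\e^{-tL}h$ is continuous in $\Omega$, and the kernel of $\e^{-tL}$ satisfies the Gaussian bound
\begin{equation}\label{eq-gauss}
|\e^{-tL}(\bm x,\bm y)|\le C\,t^{-d/2}\exp\Bigl(\omega_0t-\frac{|\bm x-\bm y|^2}{Ct}\Bigr)
\end{equation}
for some $\omega_0\ge0$; see \cite{Ar} and \cite[Chapter 6]{O}. Fix $\lambda_0>\omega_0$ so large that $A:=L+\lambda_0$ satisfies $\Re(Ah,h)\ge\|h\|^2$, and put $\cD(L^\gamma):=\cD(A^\gamma)$ for $\gamma\ge0$. By \eqref{eq-gauss},
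\[
\|\e^{-tA}\|_{L^2\to L^\infty}\le C\,t^{-d/4}\e^{-(\lambda_0-\omega_0)t}.
\]
Since $A^{-\theta}=\Gamma(\theta)^{-1}\int_0^\infty t^{\theta-1}\e^{-tA}\rd t$, every $h\in\cD(L^\theta)$ with $\theta>d/4$ is continuous in $\Omega$, and
\begin{equation}\label{eq-emb}
|h(\bm x_0)|\le C\|A^\theta h\|,\qquad\bm x_0\in\Omega.
\end{equation}

We need the classical resolvent bound outside a parabola. For $c_0\ge1$ set
\[
\Pi(c_0):=\{z\in\C\setminus(-\infty,0]\mid\Re\sqrt z>c_0\},\qquad\chi(z):=\cos\frac{\arg z}2 .
\]
On $\Pi(c_0)$ we have $|z|>1$ and $\chi(z)>c_0|z|^{-1/2}$.

\begin{lem}\label{lem-res}
There exists $c_0\ge1$ such that $L+z$ is invertible for $z\in\Pi(c_0)$, and
\begin{equation}\label{eq-res}
\|A^\eta(L+z)^{-1}\|\le C|z|^{\eta-1}/\chi(z),\qquad z\in\Pi(c_0),\quad0\le\eta\le1.
\end{equation}
\end{lem}

\begin{proof}
Let $h\in\cD(L)$, $\|h\|=1$, and $y:=(\bm a\nabla h,\nabla h)\ge0$. Then $|(Lh,h)-y|\le C_0(1+\sqrt y)$ with $C_0$ independent of $h$. Take $c_0:=\max\{1,4C_0\}$. For $z\in\Pi(c_0)$ we have
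\[
|y+z|\ge\Re\bigl(\e^{-\ii(\arg z)/2}(y+z)\bigr)=(y+|z|)\chi(z),\qquad1+\sqrt y\le2(y+|z|)|z|^{-1/2}.
\]
Hence $\|(L+z)h\|\ge(y+|z|)(\chi(z)-2C_0|z|^{-1/2})\ge|z|\chi(z)/2$. As the spectrum consists of eigenvalues, this gives invertibility and the case $\eta=0$. The case $\eta=1$ follows from $A(L+z)^{-1}=1+(\lambda_0-z)(L+z)^{-1}$. The moment inequality $\|A^\eta h\|\le C\|Ah\|^\eta\|h\|^{1-\eta}$ gives the rest.
\end{proof}

Let $\cM$ be the class of meromorphic functions $F$ on $\C$ which are real on $\R$ off their poles, and which for some $c_0\ge1$ and $\eta<1$ are holomorphic in $\Pi(c_0)$ with
\[
|F(z)|\le C|z|^\eta/\chi(z),\qquad z\in\Pi(c_0).
\]
In particular $|F(z)|\le C|z|^2$ in $\Pi(c_0)$. Also $F(z)=O(|z|^\eta)$ as $z\to\infty$ in each sector $|\arg z|\le\theta<\pi$.

We call the initial value $a$ \emph{admissible} if
\[
a\in\cD(L^\gamma)\quad\text{for some }\gamma\ge0\text{ with }\gamma>\frac d4-\min\Bigl\{1,\frac1{\alpha_1}\Bigr\}.
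\]
If $d\le3$ and $\alpha_1\le1$, every $a\in L^2(\Omega)$ is admissible. For admissible $a$ we can fix $\eta\in[0,1)$ with $\alpha_1\eta<1$ and $\gamma+\eta>d/4$. The map $z\mapsto(L+z)^{-1}a$ is meromorphic with values in $\cD(L^{\gamma+1})$. So by \eqref{eq-emb} and \eqref{eq-res}, the \emph{transfer function}
\begin{equation}\label{eq-F}
F(z):=z\bigl((L+z)^{-1}a\bigr)(\bm x_0)
\end{equation}
belongs to $\cM$. It does not depend on $Q$. If $P_\lambda$ is the Riesz projection of an eigenvalue $\lambda$ of $L$, then the residue of $F(z)/z$ at $-\lambda$ equals $P_\lambda a(\bm x_0)$.

Fix $\theta_0\in(\pi/2,\pi)$ with $\alpha_1\theta_0<\pi$, and set $\Sigma:=\{|p|\ge p_0,\ |\arg p|\le\theta_0\}$. We take $p_0\ge1$ so large that $Q$ maps $\Sigma$ into $\Pi(c_0)$ and into a sector $|\arg z|\le\theta_1<\pi$. When two equations are compared, $\theta_0$ and $p_0$ are chosen to suit both.

\begin{lem}\label{lem-inv}
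Let $W$ be holomorphic near $\Sigma$ with values in a Banach space, and let $\|W(p)\|\le C|p|^{-\mu}$ on $\Sigma$ with $\mu>-1$. With $\partial\Sigma$ oriented upwards, put
\[
w(t)=\cI[W](t):=\frac1{2\pi\ii}\int_{\partial\Sigma}\e^{pt}\,W(p)\frac{\rd p}p,\qquad t>0.
\]
Then $w$ is real-analytic, $w(t)=O(t^\mu)$ as $t\downarrow0$, $w(t)=O(\e^{p_0t})$ as $t\to\infty$, and $p\,\wh w(p)=W(p)$ for $p>p_0$. Moreover $\cI[p^{-\mu}](t)=t^\mu/\Gamma(1+\mu)$, and
\begin{equation}\label{eq-shift}
\|w(t)\|\le C\e^{p_1t}\sup\{\|W(p)\|\mid p\in\Sigma,\ |p|\ge p_1\}\qquad\text{if }p_1\ge\max\{p_0,1/t\},
\end{equation}
where $C$ depends only on $\theta_0$.
\end{lem}

\begin{proof}
The integral converges locally uniformly for $|\arg t|<\theta_0-\pi/2$, and it is $O(\e^{p_0t})$ for $t\ge1$. By Cauchy's theorem the radius $p_0$ can be replaced by any $p_1\ge p_0$. Estimating the arc and the two rays gives \eqref{eq-shift}. The choice $p_1=1/t$ and the substitution $p=\zeta/t$ give $w(t)=O(t^\mu)$. Since $\mu>-1$, Fubini's theorem and Cauchy's formula give the Laplace transform. The value of $\cI[p^{-\mu}]$ is Hankel's formula.
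\end{proof}

By the solution of \eqref{eq-u} we mean the function whose Laplace transform satisfies
\[
(L+Q(p))\,\wh u(p)=p^{-1}Q(p)a+\wh\rho(p)f\qquad\text{for large }p.
\]
For $\alpha_1<1$ this is the solution used in \cite{LY}. Let $f=0$ and let $a$ be admissible. Then $u=\cI[Q(L+Q)^{-1}a]$, by Lemma \ref{lem-inv} in the space $\cD(L^{\gamma+\eta})$ with $\mu=-\alpha_1\eta$. Therefore the observation $U(t):=u(\bm x_0,t)$ satisfies
\begin{equation}\label{eq-rep}
U=\cI[F\circ Q],\qquad p\,\wh U(p)=F(Q(p)).
\end{equation}
In particular, $U$ is constant exactly when $F$ is constant, and in that case $U$ carries no information on $Q$.

\section{Main Results and Examples}\label{sec-main}

We compare \eqref{eq-u} with a second problem of the same type,
\begin{equation}\label{eq-v}
\Bigl(\sum_{j=1}^{m'}r_j\partial_t^{\beta_j}+\wt L\Bigr)v=\rho(t)g(\bm x)\quad\text{in }\wt\Omega\times(0,\infty),\qquad v(\cdot,0)=b,
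\end{equation}
with the corresponding homogeneous conditions. Here $2>\beta_1>\dots>\beta_{m'}>0$ and $r_j>0$. Its symbol is $R(p):=\sum_jr_jp^{\beta_j}$, its observation is $V(t):=v(\wt{\bm x}_0,t)$, and its transfer function is $G$. No relation between $(\Omega,L,a,\bm x_0)$ and $(\wt\Omega,\wt L,b,\wt{\bm x}_0)$ is assumed. We label the two problems so that
\[
\alpha_1\le\beta_1,\qquad\text{and we put}\qquad\sigma:=\frac{\beta_1}{2-\beta_1}.
\]
The sources $f,g$ vanish in all statements except Theorem \ref{thm-source}.

\begin{thm}\label{thm-main}
Let $a,b$ be admissible, and suppose that $U$ and $V$ are not both constant. Assume that
\begin{equation}\label{eq-flat}
U(t)-V(t)=O\bigl(\exp(-Mt^{-\sigma})\bigr)\quad\text{as }t\downarrow0,\quad\text{for every }M>0.
\end{equation}
Then $U=V$ on $(0,\infty)$, and exactly one of the following holds.
\begin{enumerate}[label=\textup{(\Roman*)}]
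\item There is $\kappa>0$ such that $G(z)=F(\kappa z)$ and
\begin{equation}\label{eq-unique}
m=m',\qquad\alpha_j=\beta_j,\qquad q_j=\kappa\,r_j\qquad(j=1,\dots,m).
\end{equation}
\item We have $\alpha_1<\beta_1$, both $F$ and $G$ are rational, and there are real polynomials $\Phi,\Psi$ with $\deg\Phi=\deg F>\deg G=\deg\Psi\ge1$ such that
\begin{equation}\label{eq-poly}
\Phi(Q(p))=\Psi(R(p)),\qquad p>0.
\end{equation}
\end{enumerate}
\end{thm}

Condition \eqref{eq-flat} holds in particular if $U=V$ on some interval $(0,\tau)$. In case (II) the ratio $\alpha_1/\beta_1=\deg G/\deg F$ is rational, and only finitely many eigenvalues contribute to the data. This case is excluded in many situations.

\begin{coro}\label{coro}
Let the assumptions of Theorem \ref{thm-main} hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $a$ vanishes near $\bm x_0$, or if $P_\lambda a(\bm x_0)\ne0$ for infinitely many eigenvalues $\lambda$, then \eqref{eq-unique} holds. The same is true under either of the corresponding conditions on $b$.
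\item If $(\Omega,L,a,\bm x_0)=(\wt\Omega,\wt L,b,\wt{\bm x}_0)$, then \eqref{eq-unique} holds with $\kappa=1$.
\item If all eigenvalues of $L$ and $\wt L$ have positive real parts, then $\alpha_m=\beta_{m'}$. If in addition $m=m'=1$, then \eqref{eq-unique} holds.
\end{enumerate}
\end{coro}

Parts (b) and (c) need no sign condition on the initial values, in contrast with \cite{LiY15} and \cite{Y}. On the other hand, case (II) does occur, even for the Laplacian and positive initial values.

\begin{ex}\label{ex}
Let $\Omega=\wt\Omega=(0,\pi)$, $L=\wt L=-\partial_x^2$, $x_0=\wt x_0=\pi/2$ and $0<\alpha<1/2$. Take
\[
Q(p)=p^\alpha,\quad a(x)=\frac{9\sin x+\sin3x}8,\qquad R(p)=\frac{p^{2\alpha}+10p^\alpha}9,\quad b(x)=\sin x.
\]
Both $a=\frac12\sin x\,(3-\sin^2x)$ and $b$ are positive in $\Omega$. We compute
\[
F(z)=1-\frac9{(z+1)(z+9)},\qquad G(z)=1-\frac1{z+1},\qquad R+1=\frac{(Q+1)(Q+9)}9.
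\]
Hence $F\circ Q=G\circ R$. A one-term and a two-term equation thus produce the same nonconstant observation for all $t>0$. All hypotheses of \cite[Theorem 3.1]{LY} hold here except $La(x_0)\ne0$.
\end{ex}

The next theorem shows that Theorem \ref{thm-main} is optimal in two respects.

\begin{thm}\label{thm-sharp}
Let $Q,R$ be any two symbols which are not proportional.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $M>0$ there are $l>0$ and $a,b\in C_0^\infty(-l,l)$ with the following property. For $\Omega=\wt\Omega=(-l,l)$, $L=\wt L=-\partial_x^2$ and $x_0=\wt x_0=0$, the function $F$ is not rational, and
\[
U(t)-V(t)=O\bigl(\exp(-Mt^{-\sigma})\bigr)\quad\text{as }t\downarrow0.
\]
Thus $U$ is not constant, and neither \textup{(I)} nor \textup{(II)} holds. If $\alpha_1=\beta_1$, one can take $a=b$.
\item There exist a dimension $d$, domains, operators, points and admissible initial values for which $U=V$ is nonconstant if and only if \eqref{eq-poly} holds for some nonconstant real polynomials $\Phi,\Psi$.
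\end{enumerate}
\end{thm}

By part (a), no power rate can give uniqueness for general initial values. A power rate is enough if the two initial values degenerate to the same finite order. In that case we can say exactly what each rate determines.

\begin{thm}\label{thm-power}
Let $K\in\N$ and $K\alpha_1\le\nu<(K+1)\alpha_1$. Let $a\in\cD(L^\gamma)$ and $b\in\cD(\wt L^\gamma)$ with $\gamma>d/4+\nu/\alpha_1$. Put $a_k:=L^ka(\bm x_0)$ and $b_k:=\wt L^kb(\wt{\bm x}_0)$, and suppose that
\[
a_k=b_k=0\quad(1\le k<K),\qquad a_K\ne0,\qquad b_K\ne0.
\]
With $\kappa:=q_1/r_1$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $U(t_n)-V(t_n)=o(t_n^\nu)$ along some sequence $t_n\downarrow0$.
\item $U(t)-V(t)=o(t^\nu)$ as $t\downarrow0$.
\item $a_0=b_0$, $\alpha_1=\beta_1$, $\kappa^K=a_K/b_K$, and every exponent that occurs in $Q-\kappa R$ with a nonzero coefficient is smaller than $(K+1)\alpha_1-\nu$.
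\end{enumerate}
In particular, \textup{(i)} implies \eqref{eq-unique} when $\nu$ equals
\[
\nu_*:=(K+1)\alpha_1-\min\{\alpha_m,\beta_{m'}\}.
\]
\end{thm}

\begin{rem}
(a) For $K=1$, the choices $\nu=\alpha_1$ and $\nu=\nu_*<2\alpha_1$ contain the two parts of \cite[Theorem 3.1]{LY}. The exponents $2\alpha_1-\alpha_j$ already appear in the proofs in \cite{LY,AS}, and our proof of Theorem \ref{thm-power} is also a comparison of expansions.

(b) The exponent $\nu_*$ cannot be lowered. Let $m\ge2$, and let the two problems differ only in the last parameter. Then (iii) holds for every $\nu\in[K\alpha_1,\nu_*)$, but \eqref{eq-unique} fails.

(c) The index $K$ must be the same in both problems. In Example \ref{ex} it equals $2$ for $a$ and $1$ for $b$.
\end{rem}

We close with the counterpart for sources. It needs no condition on $f(\bm x_0)$ and $g(\wt{\bm x}_0)$, unlike \cite[Theorem 3.4]{LY}.

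\begin{thm}\label{thm-source}
Let $a=b=0$, $f\in\cD(L^\gamma)$ and $g\in\cD(\wt L^\gamma)$, where $\gamma\ge0$ and $\gamma>d/4-1$. Suppose that $U$ does not vanish a.e.\ on $(0,T)$, and that one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $U=V$ a.e.\ on $(0,T)$;
\item \eqref{eq-flat} holds, and $t^{-\mu}\rho(t)$ has a finite nonzero limit as $t\downarrow0$ for some $\mu>-1$.
\end{enumerate}
Then \textup{(I)} or \textup{(II)} holds, with $F(z):=((L+z)^{-1}f)(\bm x_0)$ and $G(z):=((\wt L+z)^{-1}g)(\wt{\bm x}_0)$.
\end{thm}

\section{Proofs of Main Results}\label{sec-proof}

We work in the variable $s=\log p$, in which the symbols become the entire functions
\[
Q_*(s):=\sum_jq_j\e^{\alpha_js},\qquad R_*(s):=\sum_jr_j\e^{\beta_js}.
\]
For functions of $s$ or $\xi$, the symbols $o$ and $O$ refer to the real part tending to $+\infty$, uniformly in the imaginary part.

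Call a holomorphic function on a right half-plane \emph{almost affine} if it has the form $\lambda\xi+\mu+o(1)$ with $\lambda>0$ and $\mu\in\R$. By Cauchy's estimate its derivative is $\lambda+o(1)$, so it is injective on a smaller right half-plane. By Rouch\'e's theorem on the unit disc about $(\xi-\mu)/\lambda$, it takes there every value $\xi$ with large real part. Hence it has an almost affine inverse. Compositions of almost affine maps are almost affine.

The function
\[
\Lambda_Q(s):=\alpha_1s+\log q_1+\log\Bigl(1+\sum_{j\ge2}\frac{q_j}{q_1}\e^{-(\alpha_1-\alpha_j)s}\Bigr)
\]
is almost affine, and $\e^{\Lambda_Q}=Q_*$. Define $\Lambda_R$ in the same way, and put
\begin{equation}\label{eq-psi}
\psi:=\Lambda_Q\circ\Lambda_R^{-1},\qquad\psi(\xi)=\frac{\alpha_1}{\beta_1}\,\xi+\mu_0+o(1),\quad\mu_0\in\R.
\end{equation}
The map $\psi$ is real for large real $\xi$.

Two lemmas are needed for Theorem \ref{thm-main}. The first turns an approximate identity into an exact one.

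\begin{lem}\label{lem-PL}
Let $F,G\in\cM$, and suppose that for every $N>0$,
\begin{equation}\label{eq-decay}
F(Q(p))-G(R(p))=O\bigl(\exp(-Np^{\beta_1/2})\bigr)\quad\text{as }p\to+\infty.
\end{equation}
Then, as meromorphic functions on $\C$,
\begin{equation}\label{eq-fe}
F\circ Q_*=G\circ R_*.
\end{equation}
\end{lem}

\begin{proof}
Choose $\varepsilon\in(0,\alpha_1/2)$ so small that $\Lambda_Q$ and $\Lambda_R$ differ from their affine parts by $O(\e^{-2\varepsilon\Re s})$. For large $s_0$ consider
\[
D:=\{s\mid\Re s>s_0,\ |\Im s|<\pi/\beta_1-\e^{-\varepsilon\Re s}\}.
\]
Since $\alpha_1\le\beta_1$, both $|\Im\Lambda_Q|$ and $|\Im\Lambda_R|$ are at most $\pi-\frac{\alpha_1}2\e^{-\varepsilon\Re s}$ on $D$. Hence $\Re\sqrt{Q_*}$ and $\Re\sqrt{R_*}$ are at least $C^{-1}\e^{(\alpha_1/2-\varepsilon)\Re s}$ there. After increasing $s_0$, the function $Z:=F\circ Q_*-G\circ R_*$ is therefore holomorphic in $D$, and $|Z(s)|\le C\e^{2\beta_1\Re s}$.

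Put $\iota:=\varepsilon/\beta_1<1/2$ and
\[
s(\zeta):=\frac2{\beta_1}\bigl(\log\zeta+\zeta^{-\iota}\bigr),\qquad\Re\zeta\ge\zeta_0>1.
\]
The function $\vartheta\mapsto\vartheta-|\zeta|^{-\iota}\sin\iota\vartheta$ is odd and increasing, and $\Re\zeta^{-\iota}>0$. Thus
\[
|\Im s(\zeta)|\le\frac\pi{\beta_1}-\frac2{\beta_1}|\zeta|^{-\iota}\sin\frac{\pi\iota}2,\qquad\e^{-\varepsilon\Re s(\zeta)}\le|\zeta|^{-2\iota}.
\]
So $s(\zeta)\in D$ if $\zeta_0$ is large, and $Y(\zeta):=\zeta^{-4}Z(s(\zeta))$ is holomorphic and bounded for $\Re\zeta\ge\zeta_0$. For real $\zeta$ we have $\e^{\beta_1s(\zeta)/2}\ge\zeta$, so \eqref{eq-decay} gives $Y(\zeta)=O(\e^{-N\zeta})$ for every $N$.

The function $\e^{N(\zeta-\zeta_0)}Y(\zeta)$ is of exponential type. It is bounded on the ray $[\zeta_0,\infty)$ and on the line $\Re\zeta=\zeta_0$. By the Phragm\'en--Lindel\"of principle in the two quadrants, it is bounded in the half-plane. It is then bounded there by its supremum on the boundary line. Hence $|Y(\zeta)|\le\e^{-N(\Re\zeta-\zeta_0)}\sup|Y|$ for all $N$, so $Y=0$. The identity theorem gives \eqref{eq-fe}.
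\end{proof}

The second lemma says that a function of moderate growth cannot be invariant under a parabolic map along an attracting direction. The orbit argument in its proof is the one familiar from the Leau--Fatou flower theorem (see \cite[\S10]{M}). By a half-strip we mean a set $\{\Re\xi>\xi_0,\ |\Im\xi|<\varepsilon\}$.

\begin{lem}\label{lem-rigid}
Let $h$ be holomorphic in a half-strip $S$, with $h(\xi)=O(\e^{N\Re\xi})$ for some $N$. Let $\Theta:S\to\C$ satisfy
\[
\Theta(\xi)=\xi+(c_*+o(1))\e^{-\delta\xi},\qquad c_*>0,\quad\delta>0.
\]
If $h(\Theta(\xi))=h(\xi)$ whenever $\xi$ and $\Theta(\xi)$ lie in $S$, then $h$ is constant.
\end{lem}

\begin{proof}
By Cauchy's estimate, $h'=O(\e^{N\Re\xi})$ in a smaller half-strip. Suppose that $h'=O(\e^{N'\Re\xi})$ in some half-strip, where $N'\in\R$. Then $h''=O(\e^{N'\Re\xi})$ in a smaller one. In a still smaller one, Taylor's formula gives
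\[
0=h(\Theta(\xi))-h(\xi)=h'(\xi)(\Theta(\xi)-\xi)+O\bigl(\e^{N'\Re\xi}|\Theta(\xi)-\xi|^2\bigr).
\]
Since $0<|\Theta(\xi)-\xi|\le C\e^{-\delta\Re\xi}$ there, we get $h'=O(\e^{(N'-\delta)\Re\xi})$. After finitely many repetitions, $h'=O(\e^{-\Re\xi})$ in a half-strip $S'$ of half-width $\varepsilon'<\pi/(2\delta)$. Hence $h$ has a limit $h_\infty$ as $\Re\xi\to\infty$ in $S'$.

In the coordinate $w=\e^{\delta\xi}$, the set $S'$ becomes $\{|w|>w_1,\ |\arg w|<\delta\varepsilon'\}$ and $\Theta$ becomes $w\mapsto w+\delta c_*+o(1)$. There is no change of branch, because $\Theta(\xi)-\xi=o(1)$. Let $\mathcal C$ be the closed convex cone $|\arg w|\le\delta\varepsilon'/2$. For large real $w_0$, the set $w_0+\mathcal C$ lies in the image of $S'$. On this set the increment $\delta c_*+o(1)$ belongs to $\mathcal C$ and has real part at least $\delta c_*/2$. So the orbit of $w_0$ stays in $w_0+\mathcal C$ and tends to infinity. As $h$ is constant along orbits, $h(\xi)=h_\infty$ for all large real $\xi$. Therefore $h$ is constant.
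\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
There are three steps. The last two use only \eqref{eq-fe} and the fact that $F,G$ are nonconstant members of $\cM$.

\medskip\noindent\textbf{Step 1.} We derive \eqref{eq-fe}. Since $\sigma(1-\beta_1/2)=\beta_1/2$, we have
\[
pt+Mt^{-\sigma}\ge(pt)^{\beta_1/2}(Mt^{-\sigma})^{1-\beta_1/2}=M^{1-\beta_1/2}p^{\beta_1/2},\qquad p,t>0.
\]
Fix $M$, and let the bound in \eqref{eq-flat} hold on $(0,\tau)$. The function $\e^{-2p_0t}(U-V)$ is integrable on $(0,\infty)$. Splitting the Laplace integral at $\tau$, we obtain
\begin{equation}\label{eq-lap}
|\wh U(p)-\wh V(p)|\le C\exp\bigl(-M^{1-\beta_1/2}p^{\beta_1/2}\bigr)+C\e^{-\tau p},\qquad p\ge2p_0,
\end{equation}
where $C$ and $\tau$ depend on $M$. As $M$ is arbitrary and $\beta_1<2$, \eqref{eq-rep} yields \eqref{eq-decay}. Lemma \ref{lem-PL} gives \eqref{eq-fe}. Hence $U=V$, and neither $F$ nor $G$ is constant. In terms of \eqref{eq-psi},
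\begin{equation}\label{eq-conj}
G(\e^\xi)=F(\e^{\psi(\xi)}),\qquad F(\e^\xi)=G(\e^{\psi^{-1}(\xi)})
\end{equation}
on a right half-plane.

\medskip\noindent\textbf{Step 2.} Suppose that $\alpha_1<\beta_1$. We prove (II). If $|\Im\xi|\le\pi$, then $|\Im\psi(\xi)|\le\pi\alpha_1/\beta_1+o(1)$. So for large $\Re\xi$ the point $\e^{\psi(\xi)}$ stays in a sector in which $F$ is holomorphic and of polynomial growth. Meanwhile $\e^\xi$ covers the whole exterior of a disc. By the first identity in \eqref{eq-conj}, $G$ is holomorphic and of polynomial growth outside a disc, and is therefore rational. The second identity then shows the same for $F$. Both functions are finite at $\infty$, since they are $o(z)$ as $z\to+\infty$.

Letting $s\to-\infty$ in \eqref{eq-fe} gives $F(0)=G(0)\in\R\cup\{\infty\}$. If this value is $\infty$, replace $F,G$ by $1/(F-y)$ and $1/(G-y)$, with a real $y\notin\{F(\infty),G(\infty)\}$. This preserves \eqref{eq-fe} and the degrees. We may thus assume that $F,G$ are finite at $0$ and at $\infty$.

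Let $\Phi,\Psi$ be the denominators of $F,G$ in lowest terms, normalized by $\Phi(0)=\Psi(0)=1$. They are real, with $\deg\Phi=\deg F\ge1$ and $\deg\Psi=\deg G\ge1$. The zeros of $\Phi\circ Q_*$ are the poles of $F\circ Q_*$, with multiplicities, and likewise for $\Psi\circ R_*$. By \eqref{eq-fe}, these two entire functions of exponential type have the same zeros. By Hadamard's factorization theorem, their quotient is the exponential of an affine function. The quotient tends to $1$ as $s\to-\infty$, so it equals $1$. This is \eqref{eq-poly}. Comparing the highest exponents gives $\alpha_1\deg\Phi=\beta_1\deg\Psi$, so $\deg\Phi>\deg\Psi$.

\medskip\noindent\textbf{Step 3.} Suppose that $\alpha_1=\beta_1$. We prove (I). Put $\kappa:=q_1/r_1$, and assume that $Q\ne\kappa R$. The leading term of $Q-\kappa R$ is then $c_1p^\omega$ with $c_1\in\R\setminus\{0\}$ and $0<\omega<\alpha_1$. Therefore
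\[
\Lambda_Q(s)-\Lambda_R(s)=\log\kappa+\log\Bigl(1+\frac{Q_*(s)-\kappa R_*(s)}{\kappa R_*(s)}\Bigr)=\log\kappa+\Bigl(\frac{c_1}{q_1}+o(1)\Bigr)\e^{-(\alpha_1-\omega)s}.
\]
Substituting $s=\Lambda_R^{-1}(\xi)=(\xi-\log r_1)/\alpha_1+o(1)$, we find
\begin{equation}\label{eq-psi2}
\psi(\xi)=\xi+\log\kappa+(c_2+o(1))\e^{-\delta\xi},\qquad\delta:=1-\frac\omega{\alpha_1}\in(0,1),\quad c_2:=\frac{c_1r_1^\delta}{q_1}\in\R\setminus\{0\}.
\end{equation}
For $k\in\{1,2\}$ define, on a right half-plane,
\[
\Theta_k(\xi):=\psi^{-1}\bigl(\psi(\xi)+2\pi\ii k\bigr)-2\pi\ii k=\xi+o(1).
\]
By \eqref{eq-conj} and the periodicity of the exponential,
\begin{equation}\label{eq-invar}
G(\e^{\Theta_k(\xi)})=F(\e^{\psi(\xi)+2\pi\ii k})=G(\e^\xi).
\end{equation}
Inserting \eqref{eq-psi2} into $\psi(\Theta_k(\xi)+2\pi\ii k)=\psi(\xi)+2\pi\ii k$ gives
\[
\Theta_k(\xi)=\xi+\bigl(c_2(1-\e^{-2\pi\ii k\delta})+o(1)\bigr)\e^{-\delta\xi}.
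\]
Set $\vartheta_k:=-\pi k+\pi\operatorname{sgn}(c_2)/(2\delta)$. Since $1-\e^{-2\pi\ii k\delta}=2\ii\,\e^{-\pi\ii k\delta}\sin\pi k\delta$, we obtain
\begin{equation}\label{eq-Theta}
\Theta_k(\xi+\ii\vartheta_k)-\ii\vartheta_k=\xi+\bigl(2|c_2|\sin\pi k\delta+o(1)\bigr)\e^{-\delta\xi}.
\end{equation}

We now choose $k$ so that $\sin\pi k\delta>0$ and $\e^{\ii\vartheta_k}\ne-1$. If $1/(4\delta)\notin\N$, then $k=1$ works. If $1/(4\delta)\in\N$, then $\delta\le1/4$ and $\e^{\ii\vartheta_2}=1$, so $k=2$ works.

Because $\e^{\ii\vartheta_k}\ne-1$ and $G\in\cM$, the function $h(\xi):=G(\e^{\xi+\ii\vartheta_k})$ is holomorphic and $O(\e^{\Re\xi})$ in a half-strip. By \eqref{eq-invar} it is invariant under the map \eqref{eq-Theta}. Lemma \ref{lem-rigid} shows that $G$ is constant, a contradiction.

Thus $Q=\kappa R$, which is \eqref{eq-unique}. Finally, \eqref{eq-fe} gives $F(\kappa z)=G(z)$.
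\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
(a) It is enough to show that $F$ is not rational. This is clear if $F(z)/z$ has infinitely many nonzero residues. Suppose that $a$ vanishes near $\bm x_0$. By \eqref{eq-gauss}, for every $N\in\N$ we have $|\e^{-tL}a|\le C_Nt^N\e^{\omega_0t}$ in a fixed neighborhood of $\bm x_0$. Since $(L+z)^{-1}a=\int_0^\infty\e^{-zt}\e^{-tL}a\rd t$ for large $z$, it follows that $F(z)=O(z^{-N})$ as $z\to+\infty$, for every $N$. A nonconstant rational function cannot decay in this way. The argument for $b$ is identical.

(b) Here $F=G$, so the degree condition excludes (II). Then (I) gives $F(\kappa z)=F(z)$. The Laurent series of $F$ at $0$ has a nonzero term of some order $n\ne0$. Hence $\kappa^n=1$ and $\kappa=1$.

(c) Only case (II) needs proof. Now $F(0)=G(0)=0$, so no replacement is made in Step 2. Thus $\Phi(z)=\prod_i(1+z/\lambda_i)$, where the $\lambda_i$ are eigenvalues of $L$. Consequently $\Phi'(0)=\sum_i\Re(1/\lambda_i)>0$, and similarly $\Psi'(0)>0$. Letting $p\downarrow0$ in \eqref{eq-poly}, we get
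\[
\Phi'(0)\,q_mp^{\alpha_m}=(1+o(1))\,\Psi'(0)\,r_{m'}p^{\beta_{m'}}.
\]
Hence $\alpha_m=\beta_{m'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
(a) Let $l\ge1$. For even $h\in C_0^\infty(-l,l)$ and $\Re k\ge1$, the Green function of the interval gives
\begin{equation}\label{eq-green}
k^2\bigl((L+k^2)^{-1}h\bigr)(0)=k\int_0^l\frac{\sinh k(l-x)}{\cosh kl}\,h(x)\rd x=k\int_0^l\e^{-kx}h(x)\rd x+O\bigl(|k|\e^{-l\Re k}\bigr).
\end{equation}
Choose $a\in C_0^\infty(-l,l)$ even, nonnegative, nonzero, and supported in $l/2<|x|<l$. Then $F(k^2)>0$ for real $k\ge1$, and
\begin{equation}\label{eq-Fsmall}
F(k^2)=O\bigl(|k|\e^{-l\Re k/2}\bigr),\qquad\Re k\ge1.
\end{equation}
Hence $F$ is not rational.

There is $c_3>0$, independent of $l$, such that $\Re\sqrt{Q(p)}\ge c_3|p|^{\alpha_1/2}$ and $\Re\sqrt{R(p)}\ge c_3|p|^{\beta_1/2}$ for large $p\in\Sigma$. We claim that $b$ can be chosen so that
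\begin{equation}\label{eq-Wsmall}
|F(Q(p))-G(R(p))|\le C\exp\bigl(-c_3l\,|p|^{\beta_1/2}/4\bigr)\qquad\text{for large }p\in\Sigma,
\end{equation}
where $C$ may depend on $l$. If $\alpha_1=\beta_1$, this follows from \eqref{eq-Fsmall} with $b=a$.

Let $\alpha_1<\beta_1$. For large $k_0\ge1$ define
\[
H(k):=k^{-1}F\bigl(\e^{\psi(2\log k)}\bigr),\qquad\Re k\ge k_0.
\]
By \eqref{eq-psi}, the point $\e^{\psi(2\log k)}$ stays in a sector $|\arg z|\le\theta<\pi$, and its modulus is comparable to $|k|^{2\alpha_1/\beta_1}$. So $H$ is holomorphic and real for real $k$. By \eqref{eq-Fsmall}, it decays faster than every power of $|k|$ in the closed half-plane. Therefore
\[
h_0(x):=\frac1{2\pi\ii}\int_{\Re k=k_0}\e^{kx}H(k)\rd k
\]
is real, belongs to $C^\infty(\R)$, and is $O(\e^{k_0x})$. It vanishes for $x\le0$, as one sees by moving the line to the right. Its Laplace transform is $H(k)$ for $\Re k>k_0$.

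Let $b(x)$ be the product of $h_0(|x|)$ and an even cutoff function in $C_0^\infty(-l,l)$ equal to $1$ on $[-l/2,l/2]$. Then $b\in C_0^\infty(-l,l)$, and \eqref{eq-green} gives
\[
G(k^2)=kH(k)+O\bigl(|k|\e^{-l\Re k/2}\bigr),\qquad\Re k\ge k_0+1.
\]
For large $p\in\Sigma$ and $k=\sqrt{R(p)}$ we have $2\log k=\Lambda_R(\log p)$, so $kH(k)=F(Q(p))$. This proves \eqref{eq-Wsmall}.

Now apply \eqref{eq-shift} with $p_1=t^{-2/(2-\beta_1)}$, for which $p_1t=p_1^{\beta_1/2}=t^{-\sigma}$. For small $t$ we obtain
\[
|U(t)-V(t)|\le C\exp\bigl(-(c_3l/4-1)\,t^{-\sigma}\bigr).
\]
Any $l\ge\max\{1,4(M+1)/c_3\}$ has the required property.

(b) Necessity is part of Theorem \ref{thm-main}. Conversely, assume \eqref{eq-poly}. By \eqref{eq-rep}, it suffices to realize $1/\Phi$ and $1/\Psi$ as transfer functions. Fix $d>\max\{\deg\Phi,\deg\Psi\}$, so that $d\ge2$. A companion matrix, padded with zeros, provides a real $d\times d$ matrix $B$ and vectors $\bm e,\bm y_0\in\R^d$ with $|\bm e|=1$ such that
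\[
\frac1{z\,\Phi(z)}=\bm e\cdot(B^{\mathsf T}+z)^{-1}\bm y_0.
\]
Let $\Omega:=\{1<|\bm x|<2\}$ and $\bm x_0:=\frac32\bm e$. Let $\phi>0$ be the first Dirichlet eigenfunction of
\[
-\phi''-\frac{d-1}r\,\phi'+\frac{d-1}{r^2}\,\phi=\lambda_*\phi\quad\text{on }(1,2),\qquad\phi(3/2)=1.
\]
For $\bm y\in\C^d$, the function $\varphi_{\bm y}(\bm x):=\phi(|\bm x|)\,\bm y\cdot\bm x/|\bm x|$ vanishes on $\partial\Omega$ and satisfies $-\Delta\varphi_{\bm y}=\lambda_*\varphi_{\bm y}$. Put $n(\bm x):=\bm x\cdot B\bm x/|\bm x|^2$ and
\[
L:=-\Delta+\bigl(B\bm x-n(\bm x)\bm x\bigr)\cdot\nabla+n(\bm x)-\lambda_*.
\]
The coefficients are real and smooth on $\overline\Omega$. The drift is orthogonal to $\bm x$, so it annihilates radial functions. It follows that $L\varphi_{\bm y}=\varphi_{B^{\mathsf T}\bm y}$. Thus $a:=\varphi_{\bm y_0}$ lies in every $\cD(L^\gamma)$, and
\[
F(z)=z\,\bm e\cdot(B^{\mathsf T}+z)^{-1}\bm y_0=1/\Phi(z).
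\]
The same construction applies to $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-power}]
Iterating $z(L+z)^{-1}=1-L(L+z)^{-1}$, we obtain
\[
z(L+z)^{-1}a=\sum_{k=0}^K(-z)^{-k}L^ka-(-z)^{-K}L^{K+1}(L+z)^{-1}a.
\]
Choose $\varepsilon\in(\nu/\alpha_1-K,1)$ such that $\theta:=\gamma-K-\varepsilon>d/4$. By \eqref{eq-emb} and \eqref{eq-res},
\[
\bigl|\bigl(L^{K+1}(L+z)^{-1}a\bigr)(\bm x_0)\bigr|\le C\|A^{1-\varepsilon}(L+z)^{-1}A^\gamma a\|\le C|z|^{-\varepsilon},\qquad z\in Q(\Sigma).
\]
The same holds for the second problem. Hence, on $\Sigma$,
\[
F\circ Q-G\circ R=W_0+O\bigl(|p|^{-(K+\varepsilon)\alpha_1}\bigr),\qquad W_0:=a_0-b_0+(-1)^K\bigl(a_KQ^{-K}-b_KR^{-K}\bigr),
\]
and $(K+\varepsilon)\alpha_1>\nu$.

By the binomial series, $W_0=\sum_iw_ip^{-\mu_i}+O(|p|^{-\nu'})$ on $\Sigma$, with finitely many distinct $\mu_i\in[0,\nu]$ and some $\nu'>\nu$. Lemma \ref{lem-inv} gives
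\[
U(t)-V(t)=\sum_i\frac{w_i\,t^{\mu_i}}{\Gamma(1+\mu_i)}+o(t^\nu)\quad\text{as }t\downarrow0.
\]
If some $w_i$ is nonzero, then $|U(t)-V(t)|\ge C^{-1}t^\nu$ for all small $t$. So each of (i) and (ii) is equivalent to the vanishing of all $w_i$, that is, to
\begin{equation}\label{eq-W0}
W_0(p)=o(p^{-\nu})\quad\text{as }p\to+\infty.
\end{equation}

Since $\nu\ge K\alpha_1$ and $a_K\ne0$, condition \eqref{eq-W0} forces in turn $a_0=b_0$, $\alpha_1=\beta_1$ and $a_K=\kappa^Kb_K$. Assume these three identities. Then
\[
W_0=(-1)^Ka_K\bigl(Q^{-K}-(\kappa R)^{-K}\bigr).
\]
This vanishes if $Q=\kappa R$. Otherwise let $c_1p^\omega$ be the leading term of $Q-\kappa R$. By the mean value theorem,
\[
W_0(p)=(-1)^{K+1}K\,a_K\,q_1^{-K-1}c_1\,p^{\omega-(K+1)\alpha_1}(1+o(1))\quad\text{as }p\to+\infty.
\]
This satisfies \eqref{eq-W0} exactly when $\omega<(K+1)\alpha_1-\nu$. Thus \eqref{eq-W0} is equivalent to (iii).

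Finally, $\nu_*$ lies in $[K\alpha_1,(K+1)\alpha_1)$. For $\nu=\nu_*$, condition (iii) requires all exponents of $Q-\kappa R$ to be smaller than $\min\{\alpha_m,\beta_{m'}\}$. This means that $Q=\kappa R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-source}]
Choose $\eta\in[0,1)$ with $\gamma+\eta>d/4$. By \eqref{eq-emb} and \eqref{eq-res}, the functions $F,G$ in the statement belong to $\cM$ and are $O(|z|^{\eta-1}/\chi(z))$. We apply Lemma \ref{lem-inv} to $p(L+Q(p))^{-1}f$ and $p(\wt L+R(p))^{-1}g$, with the exponent $\alpha_1(1-\eta)-1>-1$. This yields
\[
U=\rho*E,\qquad V=\rho*\wt E,
\]
where $E,\wt E$ are real-analytic on $(0,\infty)$, integrable near $0$, and have the Laplace transforms $F\circ Q$ and $G\circ R$. Since $U\ne0$, we have $F\ne0$. As $F(z)\to0$ for $z\to+\infty$, the function $F$ is not constant.

In case (a), $\rho*(E-\wt E)=0$ a.e.\ on $(0,T)$. By Titchmarsh's convolution theorem \cite{Ti}, $\rho$ and $E-\wt E$ vanish a.e.\ on intervals $(0,T_1)$ and $(0,T_2)$ with $T_1+T_2\ge T$. Here $T_1<T$, because $U\ne0$ on $(0,T)$. Hence $T_2>0$, and $E=\wt E$ by analyticity. This gives \eqref{eq-fe}.

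In case (b), $p^{1+\mu}\wh\rho(p)$ has a nonzero limit as $p\to+\infty$. The estimate \eqref{eq-lap} holds as before, and $F\circ Q-G\circ R=(\wh U-\wh V)/\wh\rho$. So \eqref{eq-decay} holds, and Lemma \ref{lem-PL} gives \eqref{eq-fe}.

In both cases $G$ is nonconstant as well, and Steps 2 and 3 of the proof of Theorem \ref{thm-main} apply.
\end{proof}

\section{Concluding Remarks}\label{sec-rem}

Condition \eqref{eq-nondeg} serves two purposes in \cite{LY}. It makes the symbol visible at a power rate, and it rules out coincidences such as Example \ref{ex}. Without it, the first role is taken over by the rate \eqref{eq-flat}, and the only remaining obstruction is the identity \eqref{eq-poly}.

The proofs of Theorems \ref{thm-main}, \ref{thm-power} and \ref{thm-source} use the elliptic operator only through the meromorphy of its resolvent and the bounds \eqref{eq-emb} and \eqref{eq-res}. They therefore apply to the observation $(u(t),\phi)$ with real $\phi\in L^2(\Omega)$, with $d/4$ replaced by $0$. They also apply to this observation for any positive self-adjoint operator with compact inverse in a real Hilbert space. There $(u(t),\phi)$ is symmetric in $a$ and $\phi$, so Theorem \ref{thm-power} with $K=1$ and $\gamma=2$ recovers \cite[Theorem 3.1]{AS}, while Theorem \ref{thm-main} covers all $a$ and $\phi$ with a nonconstant observation.

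Several questions are not settled here. The dimension in Theorem \ref{thm-sharp}(b) grows with the degrees of $\Phi$ and $\Psi$, and we have not determined which exceptional pairs occur in a prescribed dimension or for symmetric operators alone. Parameters depending on $\bm x$, and nonzero initial velocities, destroy the form $F\circ Q$ of the data and would need another argument. We have also proved no stability estimate.

\begin{thebibliography}{99}

\bibitem{Ar} D. G. Aronson, Non-negative solutions of linear parabolic equations, \emph{Ann. Scuola Norm. Sup. Pisa} 22 (1968), 607--694.

\bibitem{AS} R. Ashurov and D. Shamuratov, Uniqueness for an inverse problem of determining orders and coefficients for multi-term time-fractional diffusion equation, arXiv:2611.20536.

\bibitem{AY} R. Ashurov and M. Yamamoto, Uniqueness in determining the temporal source factor and the fractional order with an unknown initial value, arXiv:2609.30794.

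\bibitem{CNYY} J. Cheng, J. Nakagawa, M. Yamamoto and T. Yamazaki, Uniqueness in an inverse problem for a one-dimensional fractional diffusion equation, \emph{Inverse Problems} 25 (2009), 115002.

\bibitem{HNWY} Y. Hatano, J. Nakagawa, S. Wang and M. Yamamoto, Determination of order in fractional diffusion equation, \emph{J. Math-for-Ind.} 5A (2013), 51--57.

\bibitem{JK} B. Jin and Y. Kian, Recovering multiple fractional orders in time-fractional diffusion in an unknown medium, \emph{Proc. R. Soc. A} 477 (2021), 20210468.

\bibitem{LLY} Z. Li, Y. Liu and M. Yamamoto, Inverse problems of determining parameters of the fractional partial differential equations, arXiv:1904.05502.

\bibitem{LiY15} Z. Li and M. Yamamoto, Uniqueness for inverse problems of determining orders of multi-term time-fractional derivatives of diffusion equation, \emph{Appl. Anal.} 94 (2015), 570--579.

\bibitem{LiY19} Z. Li and M. Yamamoto, Unique continuation principle for the one-dimensional time-fractional diffusion equation, arXiv:1806.06164.

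\bibitem{LY} Y. Liu and M. Yamamoto, Uniqueness of orders and parameters in multi-term time-fractional diffusion equations by short-time behavior, arXiv:2206.02108.

\bibitem{Ly} S. Lysenko, On the functional equation $f(p(z))=g(q(z))$, where $p,q$ are ``generalized'' polynomials and $f,g$ are meromorphic functions, arXiv:math/9606217.

\bibitem{M} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{O} E. M. Ouhabaz, \emph{Analysis of Heat Equations on Domains}, Princeton University Press, 2005.

\bibitem{Ti} E. C. Titchmarsh, The zeros of certain integral functions, \emph{Proc. London Math. Soc.} (2) 25 (1926), 283--302.

\bibitem{T} N. Tokmagambetov, Late-time fractional-order identification in Caputo diffusion equation, arXiv:2607.01898.

\bibitem{Y} M. Yamamoto, Uniqueness for inverse problem of determining fractional orders for time-fractional advection-diffusion equations, arXiv:2103.15166.

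\end{thebibliography}

\end{document}
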